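# A short proof of the error estimate for explicit finite volume approximations of strong solutions, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cancès, Mathis and Seguin proved that explicit entropy-satisfying finite volume schemes on unstructured meshes converge to Lipschitz solutions of systems of conservation laws at the rate $h^{1/4}$ in space-time $L^2_{\rm loc}$, under a strengthened CFL condition. We give a direct proof from the relative entropy identity for constant states, the divergence theorem and Jensen's inequality. It uses no weak-BV estimate, error measures or approximate weak formulations. It also gives more: the sharp rate $h^{1/2}$, uniformly in time, with any fixed margin in the standard CFL condition. A short supplement makes the constant independent of that margin.

## 1. Setting and results

All assumptions in the next three paragraphs are among those of [CMS].

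**The system.** Let $\Omega\subset\mathbb R^m$ be bounded and convex. The flux $f=(f_\alpha)_{\alpha\le d}$, the entropy $\eta$ and the entropy flux $\xi=(\xi_\alpha)_{\alpha\le d}$ are $C^2$ on $\overline\Omega$, and
$$
D\xi_\alpha=D\eta\,Df_\alpha,\qquad D^2\eta\,Df_\alpha=Df_\alpha^TD^2\eta,\qquad 0<\beta_0\,\mathrm{Id}\le D^2\eta\le\beta_1\,\mathrm{Id}. \tag{1}
$$
Let $u:\mathbb R^d\times[0,T]\to\Omega$ be a Lipschitz solution of $\partial_tu+\sum_\alpha\partial_\alpha f_\alpha(u)=0$ with initial value $u_0$.

**The mesh.** The space $\mathbb R^d$ is divided into polyhedral cells $K$ of diameter at most $h\le1$, with $|K|\ge ah^d$ and $|\partial K|\le h^{d-1}/a$ for some $a>0$. The face between $K$ and a neighbour $L$ is $\sigma_{KL}$, and $\nu_{KL}$ is its unit normal pointing out of $K$. Sums over $L$ run over the neighbours of $K$.

**The scheme.** The numerical fluxes and numerical entropy fluxes are defined on $\Omega^2$ and are conservative:
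$$
G_{KL}(v,v')=-G_{LK}(v',v),\qquad \xi_{KL}(v,v')=-\xi_{LK}(v',v). \tag{2}
$$
Define the intermediate states
$$
U^\mu_{KL}(v,v')=v-\mu^{-1}\big(G_{KL}(v,v')-f(v)\cdot\nu_{KL}\big). \tag{3}
$$
There is $\lambda>0$ (called $\lambda^\star$ in [CMS]) such that, for all $\mu>\lambda$ and $v,v'\in\Omega$, we have $U^\mu_{KL}(v,v')\in\Omega$ and
$$
\mu\big(\eta(U^\mu_{KL}(v,v'))-\eta(v)\big)\le \xi(v)\cdot\nu_{KL}-\xi_{KL}(v,v'). \tag{4}
$$
By continuity, $U^\lambda_{KL}(v,v')\in\overline\Omega$ and (4) also holds for $\mu=\lambda$. With time step $\tau$ and $t^n=n\tau$, the scheme is
$$
u_K^0=\frac1{|K|}\int_Ku_0,\qquad u_K^{n+1}=u_K^n-\frac{\tau}{|K|}\sum_L|\sigma_{KL}|\,G_{KL}(u_K^n,u_L^n),
$$
and $u^h=u_K^n$ on $K\times[t^n,t^{n+1})$. The local CFL numbers are
$$
\theta_{KL}=\frac{\lambda\tau|\sigma_{KL}|}{|K|},\qquad \theta_K=\sum_L\theta_{KL}\le\frac{\lambda\tau}{a^2h}. \tag{5}
$$
The standard CFL condition is $\theta_K\le1$.

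Throughout, $C$ denotes constants depending only on $d,T,\Omega,f,\eta,a,\lambda$ and the Lipschitz constant of $u$.

**Theorem 1.** *If $\theta_K\le1-\kappa$ for all $K$, with $\kappa\in(0,1)$, then*
$$
\sup_{0\le t\le T}\int_{\mathbb R^d}e^{-|x|}\,|u^h-u|^2(x,t)\,dx\le \frac{Ch}{\kappa}.
$$

**Theorem 2.** *If $\theta_K<1$ for all $K$, the same quantity is at most $Ch$. If $\Omega$ is closed, it suffices that $\theta_K\le1$.*

The main theorem of [CMS] follows at once. In its statement, $L_f$ is a finite constant determined by $f,\eta,\Omega$, whose value plays no role here.

**Corollary** ([CMS, Theorem 2.7]). *Suppose that $\tau\le\frac{\beta_0}{\beta_1}\frac{a^2}{\lambda}(1-\zeta)h$ for some $\zeta\in(0,1)$. Then for every $r>0$ there is $C_r$, depending only on $r$ and the data listed above, such that*
$$
\int_0^T\!\!\int_{B(0,\,r+L_f(T-t))}|u-u^h|^2\,dx\,dt\le C_r\sqrt h .
$$

*Proof.* By (5), $\theta_K\le1-\kappa$ with $\kappa=1-(1-\zeta)\beta_0/\beta_1\ge\max(\zeta,\,1-\beta_0/\beta_1)$. Theorem 1 bounds the integral by $CTe^{r+L_fT}h/\kappa$, and $h\le\sqrt h$. If $\beta_0<\beta_1$, then $1/\kappa$ is bounded independently of $\zeta$. If $\beta_0=\beta_1$, Theorem 2 removes the factor $1/\kappa$. ∎

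The statement in [CMS] does not list $\zeta$ among the parameters of its constant, although the constant produced by its proof depends on $\zeta$ through [CMS, Proposition 2.4]. Theorem 1 alone therefore gives everything established by that proof. Theorem 2 is needed only for uniformity in $\zeta$ in the special case $D^2\eta\equiv\beta_0\,\mathrm{Id}$. The Lipschitz constant of $u$ enters here just as it does in [CMS]. By uniqueness of strong solutions [Da, Di], it is determined by $u_0$, $f$ and $T$.

## 2. Previous work and what is new

The relative entropy method is due to Dafermos [Da] and DiPerna [Di]. For the general explicit schemes above, the only proof of the Corollary that I know is the one in [CMS], and its $L^2$ rate $h^{1/4}$ is the best I know of. See also the recent account of the literature in [R].

The rate $h^{1/2}$ is known in other settings:

- For linear transport, see [JP, MV]. For the explicit upwind scheme applied to linear symmetric systems, see Vila and Villedieu [VV].
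- For nonlinear systems, Jovanović and Rohde [JR] give a conditional estimate of this order. As explained in [CMS], they treat implicit schemes and assume a weak-BV bound.
- For the Godunov method for the Euler equations, [LSY] obtains $h^{1/4}$, and $h^{1/2}$ if the total variation of the numerical solution is assumed bounded.
- For a MAC scheme for the barotropic Euler system, [SWZ] obtains $h^{1/2}$ for bounded numerical solutions.

The recent estimates in [R, CLS] concern high-order semidiscrete methods and smoother solutions.

The proof in [CMS] has four stages. It first proves weak-BV estimates in space and time. It then constructs four error measures and derives approximate weak and entropy formulations for $u^h$. These are combined into a relative entropy inequality for $u^h$. Finally, it localizes to a cone and iterates over time slabs.

The proof below replaces all four stages by a one-step inequality for a weighted relative entropy,
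$$
\mathcal E^{n+1}\le\mathcal E^n+C\tau h/\kappa .
$$
Two observations make this possible.

1. The function $u^h$ is constant on each space-time cell, so the relative entropy identity is needed only for constant states.
2. At each face, the consistency error is of order $h\delta$ and the gain in Jensen's inequality is of order $\delta^2$, for the same number $\delta$. Their difference is at most $O(h^2)$, so $\delta$ never has to be estimated. Estimating it separately is what requires the weak-BV bound in [CMS], and what loses half of the rate.

The individual tools are classical. Writing the scheme as a convex combination of intermediate states goes back to [HLL, PS]; see also [B]. Entropy dissipation is extracted from such combinations in the scalar theory [CCL]. Absorbing consistency errors into dissipation is standard for linear problems [JP]. Discrete relative entropies are used in [GHMN, R].

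What is new, to my knowledge, is the short argument itself, together with Theorems 1 and 2 for general explicit schemes. The proofs of these theorems use no result from the cited papers. They also do not use the Lipschitz continuity of $G_{KL}$ and $\xi_{KL}$ assumed in [CMS].

## 3. Proof of Theorem 1

Fix a point $x_K$ in each cell. The divergence theorem gives $\sum_L|\sigma_{KL}|\nu_{KL}=0$ and $d|K|=\int_{\partial K}(x-x_K)\cdot\nu\le h|\partial K|$. The second fact and $\theta_K\le1$ give $\tau\le h/\lambda$. The first gives
$$
u_K^{n+1}=\sum_L\frac{|\sigma_{KL}|}{|\partial K|}\,U_{KL}^{\lambda/\theta_K}(u_K^n,u_L^n).
$$
Since $\Omega$ is convex, all $u_K^n$ lie in $\Omega$ by induction. This also holds under the hypotheses of Theorem 2.

### Step 1. Constant states

Let $w=D\eta(u)$, a bounded Lipschitz row vector. By (1) and the chain rule, almost everywhere,
$$
\partial_t\eta(u)+\operatorname{div}\xi(u)=0,\qquad \partial_tw+\sum_\alpha\partial_\alpha w\,Df_\alpha(u)=0. \tag{6}
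$$
For a constant state $v\in\overline\Omega$, define the Lipschitz functions of $(x,t)$
$$
H_v=\eta(v)-\eta(u)-w\,(v-u),\qquad Q_v=\xi(v)-\xi(u)-w\,(f(v)-f(u)).
$$
By (6) and the equation for $u$,
$$
\partial_tH_v+\operatorname{div}Q_v=-\sum_\alpha\partial_\alpha w\,\big(f_\alpha(v)-f_\alpha(u)-Df_\alpha(u)(v-u)\big). \tag{7}
$$
As functions of $v$, the quantities $H_v$, $Q_v$ and the right side of (7) vanish at $v=u$ together with their first derivatives. Hence each is bounded in norm by $C|v-u|^2$. Since $H_v\ge\frac{\beta_0}2|v-u|^2$, there is a constant $\gamma\le C$ with
$$
|Q_v|+|\partial_tH_v+\operatorname{div}Q_v|\le\gamma H_v .
$$
Put $\phi=e^{-|x|-\gamma t}$ and $E_v=\phi H_v$. As $\partial_t\phi=-\gamma\phi$ and $|\nabla\phi|\le\phi$, we obtain
$$
\partial_tE_v+\operatorname{div}(\phi\,Q_v)\le0\quad\text{a.e., for every }v\in\overline\Omega. \tag{8}
$$
We will estimate
$$
\mathcal E^n=\sum_K\int_KE_{u_K^n}(x,t^n)\,dx .
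$$

### Step 2. Faces

Fix $n$ with $t^{n+1}\le T$, and write
$$
I=[t^n,t^{n+1}],\qquad v_K=u_K^n,\qquad v_K^+=u_K^{n+1},\qquad v_{KL}=U^\lambda_{KL}(v_K,v_L).
$$
Let $\Delta_{KL}=E_{v_{KL}}-E_{v_K}$, a function of $(x,t)$. Let $\langle g\rangle_{KL}$ denote the mean of a function $g$ over $\sigma_{KL}\times I$.

By (3) and (4), with the numerical fluxes evaluated at $(v_K,v_L)$,
$$
\lambda(H_{v_{KL}}-H_{v_K})\le\big(\xi(v_K)-wf(v_K)\big)\cdot\nu_{KL}-(\xi_{KL}-wG_{KL}).
$$
Add the same inequality with $K$ and $L$ exchanged, and multiply by $\phi$. The numerical fluxes cancel by (2), leaving
$$
\lambda(\Delta_{KL}+\Delta_{LK})\le\phi\,Q_{v_K}\cdot\nu_{KL}+\phi\,Q_{v_L}\cdot\nu_{LK}.
$$
Now integrate (8), with $v=v_K$, over $K\times I$. Sum over $K$ and apply the last inequality on each face:
$$
\sum_K\int_KE_{v_K}(x,t^{n+1})\,dx-\mathcal E^n
\le-\sum_K\sum_L\int_I\!\int_{\sigma_{KL}}\phi\,Q_{v_K}\cdot\nu_{KL}
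\le-\sum_K|K|\sum_L\theta_{KL}\langle\Delta_{KL}\rangle_{KL}.
$$
The sums converge absolutely, since the integrands are $O(e^{-|x|})$ and $|\partial K|\le|K|/(a^2h)$. Thus
$$
\mathcal E^{n+1}-\mathcal E^n\le\sum_K\int_KR_K(x,t^{n+1})\,dx,\qquad
R_K:=E_{v_K^+}-E_{v_K}-\sum_L\theta_{KL}\langle\Delta_{KL}\rangle_{KL}. \tag{9}
$$

### Step 3. Cells

By (3) and $\sum_L|\sigma_{KL}|\nu_{KL}=0$, the scheme is the convex combination
$$
v_K^+=(1-\theta_K)v_K+\sum_L\theta_{KL}v_{KL}. \tag{10}
$$
Put $\delta_{KL}=|v_{KL}-v_K|$. By Cauchy–Schwarz, $|v_K^+-v_K|^2\le(1-\kappa)\sum_L\theta_{KL}\delta_{KL}^2$. Jensen's inequality for the convex function $v\mapsto H_v-\frac{\beta_0}2|v-v_K|^2$ therefore gives, at each point $(x,t)$,
$$
E_{v_K^+}-E_{v_K}\le\sum_L\theta_{KL}\Big(\Delta_{KL}-\frac{\kappa\beta_0}2\,\phi\,\delta_{KL}^2\Big). \tag{11}
$$

It remains to compare $\Delta_{KL}$ with its mean. For any $v,v'\in\overline\Omega$,
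$$
E_{v'}-E_v=\phi\,\big(\eta(v')-\eta(v)-w\,(v'-v)\big).
$$
The space-time gradient of this function is at most $C\phi\,|v'-v|$. The convex hull of $\overline K\times I$ has diameter at most $Ch$, and $\phi$ varies on it by a bounded factor. Hence
$$
\big|E_{v'}-E_v-\langle E_{v'}-E_v\rangle_{KL}\big|\le Ch\,\phi\,|v'-v|\qquad\text{on }\overline K\times I. \tag{12}
$$
Combine (11) and (12), maximize the resulting quadratic in $\delta_{KL}$, and use (5):
$$
R_K\le\phi\sum_L\theta_{KL}\Big(Ch\,\delta_{KL}-\frac{\kappa\beta_0}2\,\delta_{KL}^2\Big)\le\frac{C\theta_Kh^2}{\kappa}\,\phi\le\frac{C\tau h}{\kappa}\,\phi\qquad\text{on }\overline K\times I.
$$

### Step 4. Summation

By (9), $\mathcal E^{n+1}\le\mathcal E^n+C\tau h/\kappa$. Also $\mathcal E^0\le Ch^2$, because $|u_K^0-u_0|\le Ch$ on $K$. So whenever $t^n\le T$,
$$
\frac{\beta_0}2e^{-\gamma T}\int_{\mathbb R^d} e^{-|x|}|u^h-u|^2(x,t^n)\,dx\le\mathcal E^n\le \frac{Ch}{\kappa} .
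$$
On $[t^n,t^{n+1})\cap[0,T]$, the function $u^h$ is constant in time and $u$ changes by at most $C\tau\le Ch$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Without a CFL margin, Jensen's inequality still controls $v_{KL}-v_K^+$, but not $v_K^+-v_K$. We handle the latter by summation by parts in time, after smoothing $w$.

### Smoothing

Let $\varepsilon=\sqrt h$, and let $\rho_\varepsilon$ be a standard mollifier in $x$, supported in $B(0,\varepsilon)$. Write $W=D\eta(u)$, and redefine $w=W*\rho_\varepsilon$.

Then $w$ is bounded and Lipschitz uniformly in $h$, and $|w-W|\le C\varepsilon$. Each derivative $\partial_\alpha w=W*\partial_\alpha\rho_\varepsilon$ is $(C/\varepsilon)$-Lipschitz in $(x,t)$. By (6) for $W$, the residual
$$
s:=\partial_tw+\sum_\alpha\partial_\alpha w\,Df_\alpha(u)
=\sum_\alpha\int\rho_\varepsilon(x-y)\,\partial_\alpha W(y,t)\big[Df_\alpha(u(x,t))-Df_\alpha(u(y,t))\big]dy
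$$
satisfies $|s|\le C\varepsilon$ almost everywhere.

Define $H_v$ and $Q_v$ as before with this new $w$, and add the constant $Mh$ to $H_v$. By Young's inequality, a large enough $M\le C$ gives
$$
\frac{\beta_0}4|v-u|^2+h\le H_v\le C\big(|v-u|^2+h\big). \tag{13}
$$
The right side of (7) gains the term $-s\,(v-u)$. Therefore
$$
|Q_v|+|\partial_tH_v+\operatorname{div}Q_v|\le C\big(|v-u|^2+\varepsilon|v-u|\big)\le\gamma H_v
$$
for a new $\gamma\le C$. Define $\phi$, $E_v$ and $\mathcal E^n$ accordingly. Then (8) holds, and $\mathcal E^0\le Ch$.

The proofs of (9) and (12) used only (8) and the fact that $w$ is bounded and Lipschitz. Both remain valid.

### One time step

Put $J_K=E_{v_K^+}-E_{v_K}$. Apply Jensen's inequality to (10) and the convex function $v\mapsto H_v-\frac{\beta_0}2|v-v_K^+|^2$. Then use (12) and (5) as in Step 3. On $\overline K\times I$ this gives
$$
\begin{aligned}
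(1-\theta_K)J_K&\le\sum_L\theta_{KL}\Big(E_{v_{KL}}-E_{v_K^+}-\frac{\beta_0}2\,\phi\,|v_{KL}-v_K^+|^2\Big)\\
&\le\sum_L\theta_{KL}\langle E_{v_{KL}}-E_{v_K^+}\rangle_{KL}+C\tau h\,\phi .
\end{aligned}
$$
Since $E_{v_{KL}}-E_{v_K^+}=\Delta_{KL}-J_K$, this is the same as
$$
R_K\le C\tau h\,\phi+\sum_L\theta_{KL}\big(J_K-\langle J_K\rangle_{KL}\big).
$$
Set $p=(\phi,-\phi w)$ and $\Phi(v)=(\eta(v),v)$, so that $J_K=p\cdot(\Phi(u_K^{n+1})-\Phi(u_K^n))$. Then (9) yields
$$
\mathcal E^{n+1}-\mathcal E^n\le C\tau h+\sum_K\ell_K^n\cdot\big(\Phi(u_K^{n+1})-\Phi(u_K^n)\big), \tag{14}
$$
where
$$
\ell_K^n=\sum_L\theta_{KL}\int_K\big(p(x,t^{n+1})-\langle p\rangle_{KL}\big)\,dx
$$
and the means are taken over $\sigma_{KL}\times[t^n,t^{n+1}]$.

Let $\omega_K=\int_Ke^{-|x|}dx$, so that $\sum_K\omega_K\le C$. We claim that
$$
|\ell_K^n|\le C\tau\,\omega_K\quad(n\ge0),\qquad|\ell_K^n-\ell_K^{n-1}|\le C\tau\sqrt h\,\omega_K\quad(n\ge1). \tag{15}
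$$
The first bound follows from $|\nabla_{x,t}\,p|\le C\phi$ and $h\theta_K\le C\tau$.

For the second, note that $\ell_K^n-\ell_K^{n-1}$ is given by the formula for $\ell_K^n$ with $p$ replaced by $q(x,t)=p(x,t)-p(x,t-\tau)$. We have
$$
\partial_tp=\Big[-\gamma p+\Big(0,\ \phi\sum_\alpha\partial_\alpha w\,Df_\alpha(u)\Big)\Big]-(0,\phi s).
$$
The bracket has space-time gradient at most $C\phi/\varepsilon$, and the last term is at most $C\varepsilon\phi$ in norm. Integrating over $[t-\tau,t]$, we see that the continuous function $q$ has oscillation at most $C\tau(h/\varepsilon+\varepsilon)e^{-|x_K|}$ on $\overline K\times I$. Since $\varepsilon=\sqrt h$ and $\theta_K\le1$, the second bound follows.

### Summation by parts

Put $b_K^n=\Phi(u_K^n)-\Phi(u(x_K,t^n))$. Then $|b_K^n|\le C$, and
$$
\Phi(u_K^{n+1})-\Phi(u_K^n)=b_K^{n+1}-b_K^n+O(\tau).
$$
For $x\in K$ we have $|b_K^n|\le C(|u_K^n-u(x,t^n)|+h)$. Hence $\sqrt h\,|b_K^n|\le CH_{u_K^n}(x,t^n)$ by (13), and so
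$$
\sqrt h\sum_K\omega_K|b_K^n|\le C\mathcal E^n .
$$
Let $N\ge1$ with $t^N\le T$. Sum (14) over $0\le n<N$, and use (15) and $\tau\le Ch$:
$$
\begin{aligned}
\mathcal E^N&\le Ch+\sum_K\Big(\ell_K^{N-1}\cdot b_K^N-\ell_K^0\cdot b_K^0-\sum_{n=1}^{N-1}(\ell_K^n-\ell_K^{n-1})\cdot b_K^n\Big)\\
&\le Ch+C\tau\sum_{n=1}^{N-1}\mathcal E^n .
\end{aligned}
$$
By induction, $\mathcal E^N\le Ch(1+C\tau)^N\le Che^{CT}$. We conclude as in Step 4, using (13). ∎

## 5. Sharpness

The power of $h$ in Theorems 1 and 2 cannot be improved if the constant is to depend on $u$ only through its Lipschitz constant. This follows from the usual Fourier analysis of the upwind scheme.

Take $d=m=1$, $\Omega=[-1,1]$, $f(v)=v$ and $\eta(v)=\xi(v)=v^2/2$. Use the uniform mesh of size $h$, with $a=1/2$, and the upwind fluxes for $f$ and $\xi$. The state $U_{KL}^\mu(v,v')$ equals $v$ at the outflow face and $v+(v'-v)/\mu$ at the inflow face. By convexity, the assumptions hold with $\lambda=1$. Take $\tau=h/8$, which also satisfies the CFL condition of the Corollary with $\zeta=1/2$.

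The solutions $u=\sqrt h\,\sin((x-t)/\sqrt h)$ are Lipschitz uniformly in $h$. Each time step multiplies the discrete Fourier mode by $g=\frac78+\frac18e^{-i\sqrt h}$, and
$$
|g|^2=1-\tfrac7{16}\sin^2(\sqrt h/2).
$$
Thus $|g|^{\lfloor 2/\tau\rfloor}\to e^{-7/8}<1/2$ as $h\to0$. For small $h$ it follows that $|u^h|\le\sqrt h/2$ at all times $t\ge2$.

On the other hand, $\|u(\cdot,t)\|_{L^2(0,1)}=(2^{-1/2}+o(1))\sqrt h$, uniformly in $t$. Hence, for small $h$,
$$
\|(u^h-u)(\cdot,t)\|_{L^2(0,1)}\ge\sqrt h/5\qquad\text{for all }t\ge2 .
$$
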